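\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\res}{res}
\newtheorem{defi}{Definition}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rema}{Remark}

\title{Sharp uniqueness for the inverse Regge poles problem\\ on a warped ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borthwick, Boussaïd and Daudé proved that a warped ball whose conformal factor equals $1$ near the tip is determined by all of its Regge poles, the energy and two boundary values. We first show that a set of Regge poles determines such a ball if and only if its \emph{real} elements satisfy the Müntz condition. In that case it also determines the energy, and no boundary value is needed. Secondly, we drop the assumption that the factor equals $1$ near the tip. In a regularity class containing all analytic and Gevrey factors, the Regge poles and one boundary value determine the ball except in two explicit degenerate cases, and in dimension $n\geq3$ uniqueness does fail in both. Finally, we prove that the growth condition defining this class is sharp.
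\end{abstract}

\section{Introduction}

\subsection{Warped balls and the inverse problem}

This paper deals with two questions: which Regge poles are needed to recover a warped ball, and which warped balls can be recovered from their Regge poles.

We use the setting of \cite{BBD}. Fix $n\geq2$ and a compact Riemannian manifold $(\Sigma,g_\Sigma)$ of dimension $n-1$. A \emph{warped ball} is the manifold $(0,1]\times\Sigma$ with a metric:
\[ g=c(r)^2(\mathrm dr^2+r^2g_\Sigma)=f(x)^2(\mathrm dx^2+g_\Sigma),\qquad x=-\log r,\quad f(x)=e^{-x}c(e^{-x}).\]
We refer to $r=0$ as the tip, and we write $\nu=\frac{n-2}{2}$ and $\rho=r^2=e^{-2x}$. Given an energy $\lambda>0$, separation of variables in $-\Delta_gu=\lambda u$ leads to:
\begin{equation}\label{eq:schro}
-v''+qv=-z^2v\quad\text{on }\R_+=[0,\infty),\qquad q=\frac{(f^\nu)''}{f^\nu}-\nu^2-\lambda f^2 .
\end{equation}
In the notation of \cite{BBD}, $q=Q_f-\lambda e^{-2x}$. For $\Re z>0$, the \emph{Jost solution} $\psi(x,z)$ is the solution equivalent to $e^{-zx}$ at infinity. The \emph{Jost function} and the \emph{Weyl-Titchmarsh function} are:
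\[F(z)=\psi(0,z),\qquad m(z)=\frac{\psi'(0,z)}{\psi(0,z)}.\]
On the eigenspace of $-\Delta_\Sigma$ with eigenvalue $z^2-\nu^2$, the Dirichlet-to-Neumann map is multiplication by $-m(z)+\nu f'(0)/f(0)$.

We consider two classes of warped balls. The first is that of \cite{BBD}:
\begin{equation}\label{CF}
f\in W^{2,\infty}(\R_+),\quad f>0,\quad f(x)=e^{-x}\text{ for large }x.\tag{CF}
\end{equation}
The second is:
\begin{equation}\label{SF}
c\text{ is a positive }C^\infty\text{ function of }\rho=r^2\in[0,1].\tag{SF}
\end{equation}
When $\Sigma$ is the round sphere, \eqref{SF} describes all the smooth rotationally symmetric metrics on the closed ball. In both classes $m$ extends meromorphically to $\C$ (Lemma~\ref{lem:cont}).

\begin{defi}
The \textbf{Regge poles} are the poles of $m$ in $\C$, repeated according to their order.
\end{defi}

The main result of \cite{BBD}, their Theorem 1, states that two functions satisfying \eqref{CF} and having the same Regge poles at the same energy have the same potential $q$. They are then equal if $f(0)$ and $f'(0)$ also agree.

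\subsection{The results and the strategy}

Our first theorem characterises the sets of Regge poles that can replace the full set in this statement.

\begin{thm}\label{thm:muntz}
Let $f$ satisfy \eqref{CF}, and let $Z$ be any subfamily of its Regge poles at energy $\lambda>0$. The following are equivalent:
\begin{enumerate}
\item $\displaystyle\sum_{z\in Z\cap\R}\frac1{1+|z|}=\infty$.
\item If $\tilde f$ satisfies \eqref{CF} and its Regge poles at some energy $\tilde\lambda>0$ contain $Z$, then $\tilde\lambda=\lambda$ and $\tilde f=f$.
\item If $f_1,f_2$ satisfy \eqref{CF}, the Regge poles of both at energy $\lambda$ contain $Z$, and $f_1(0)=f_2(0)$, $f_1'(0)=f_2'(0)$, then $f_1=f_2$.
\end{enumerate}
If the series converges, then $f$ belongs to families, with arbitrarily many real parameters, of distinct functions satisfying \eqref{CF} whose Regge poles contain $Z$. These functions are smooth if $f$ is.
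\end{thm}

The real poles are located by the next result. We call a set $\mathcal T\subset\N^*$ \emph{thin} if $\sum_{k\in\mathcal T}1/k<\infty$.

\begin{thm}\label{thm:loc}
Let $f$ satisfy \eqref{CF}. There is a set $\mathcal A\subset\N^*$ with thin complement such that the Regge poles consist of real numbers $(\alpha_k)_{k\in\mathcal A}$ and a family $(\beta_j)$, where:
\[0<|\alpha_k+k|<\frac{4(\lambda/4)^k}{k!\,(k-1)!},\qquad \sum_j\frac{|\Re\beta_j|}{1+|\beta_j|^2}<\infty .\]
\end{thm}

For example, the $\alpha_k$ with $k$ prime determine both $f$ and $\lambda$. On the other hand, all the $\beta_j$ together with the $\alpha_k$ with $k$ a square never determine $f$.

We now turn to \eqref{SF}. For a bounded function $u$ of $\rho\in(0,1]$ with an asymptotic expansion $\sum_{k\geq0}u_k\rho^k$ at $0$, and for $N\geq1$, set:
\begin{gather*}
\|u\|_N=\sum_{k<N}|u_k|+\sup_{0<\rho\leq1}\rho^{-N}\Big|u-\sum_{k<N}u_k\rho^k\Big|,\\
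\tau(u)=\limsup_{N\to\infty}\frac{\log\log(3+\|u\|_N)}{N}.
\end{gather*}
We say that $c$ is \emph{tame} if it satisfies \eqref{SF} and $\tau(c)=0$. This only restricts $c$ near the tip. A factor which is analytic or Gevrey there is tame, since Taylor's formula gives $\log\|c\|_N=O(N\log N)$.

We shall see that the poles of $z\mapsto\psi(\cdot,z)$ form a set $-E$ with $E\subset\N^*$. This set is computed from the Taylor series of $c$ by the recursion \eqref{eq:rec}. Call $k\in\N^*$ \emph{free} if neither $k$ nor $-k$ is a Regge pole. The pair $(c,\lambda)$ is \emph{degenerate} if one of the following holds:
\begin{itemize}
\item[(D1)] For some $k\in\N^*$, both $k$ and $-k$ are Regge poles.
\item[(D2)] There are finite sets of free integers $I\subset E$ and $J\subset\N^*\setminus E$, with $|I|=|J|\geq1$, such that each positive Regge pole exceeds an even number of elements of $I\cup J$.
\end{itemize}

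\begin{thm}\label{thm:tame}
Let $c$ be tame and $\lambda>0$.
\begin{enumerate}
\item If $(c,\lambda)$ is not degenerate, every tame $\tilde c$ with the same Regge poles at energy $\lambda$ has the same potential. It follows that $\tilde c=c$, provided $n=2$ or $\tilde c(1)=c(1)$.
\item If $(c,\lambda)$ is degenerate and $n\geq3$, there is a tame $\tilde c$ with the same Regge poles and $\tilde c(1)=c(1)$, but with a different potential.
\item The pair $(c,\lambda)$ is degenerate for at most countably many $\lambda$.
\end{enumerate}
\end{thm}

For $n\geq 3$ the value $c(1)$ is needed, because it can be changed at will without changing $q$ (Lemma~\ref{lem:cq}). Our last result shows that the condition $\tau=0$ cannot be relaxed to $\tau\leq\varepsilon$ for any $\varepsilon>0$.

\begin{thm}\label{thm:wild}
Let $c$ satisfy \eqref{SF}, and let $\lambda,\varepsilon>0$. Then $c$ belongs to families, with arbitrarily many real parameters, of factors satisfying \eqref{SF} that have identical Regge poles and pairwise distinct potentials. If $c$ is tame, all these factors satisfy $\tau\leq\varepsilon$. With three or more parameters, two distinct members have the same value and the same derivative at $r=1$.
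\end{thm}

\begin{rema}
Here is an example of (D2). For $k\in\N^*$, the potential $-2k^2\cosh^{-2}(kx)$ has Jost solution $e^{-zx}(z+k\tanh kx)/(z+k)$, so that $m(z)=-z+k^2/z$. For $n\geq3$, Lemma~\ref{lem:cq} turns these potentials into infinitely many tame balls with the same boundary metric and the single Regge pole $0$.
\end{rema}

\begin{rema}
The second potential in part 2 of Theorem~\ref{thm:tame} also exists when $n=2$. However, it then comes from a metric only if $\tilde q/\rho<0$ on $[0,1]$, and we do not decide when this can be arranged.
\end{rema}

The proofs are organised as follows:
\begin{itemize}
\item \textbf{Step 1}: Under \eqref{CF}, the Regge poles common to two balls are zeros of an entire function bounded by $Ce^{L|\Re z|}$. The Müntz condition forces this function to vanish, which gives uniqueness.
\item \textbf{Step 2}: If the condition fails, we construct a non-zero function of this kind by cancelling the poles $-k$ of $F$ against its zeros $\alpha_k$. The inverse function theorem then produces a second ball.
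\item \textbf{Step 3}: For two tame balls with the same Regge poles, one of which is not degenerate, we show that $\tilde F/F$ is rational. The positivity of the norming constants then forces it to be $1$.
\item \textbf{Step 4}: Conversely, we multiply $F$ by a suitable factor and check that Marchenko's reconstruction preserves the regularity at the tip.
\end{itemize}

\subsection{Some bibliographical comments}

To our knowledge, \cite[Theorem 1]{BBD} is the strongest earlier uniqueness result for this problem. The same paper finds a real pole near every large negative integer, assuming that some derivative of $f-e^{-x}$ jumps at the end of its support. Theorem~\ref{thm:loc} needs no such assumption and gives a rate, but it allows a thin set of exceptions.

Inverse resonance problems have been solved for compactly supported perturbations of the zero potential \cite{Ko}, of algebro-geometric potentials \cite{BW} and, on the line and with additional data, of Pöschl-Teller potentials \cite{Ar}. These results use all the resonances. In \cite{XYY}, some may be omitted when part of the potential is known. In Theorem~\ref{thm:muntz}, neither a part of the perturbation nor a bound on its support is known.

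The Müntz condition was used by Ramm \cite{Ra} for fixed-energy phase shifts, and Horváth \cite{Ho06} proved its necessity for certain classes of potentials. Step 1 follows the same principle. Turning an entire function into a second potential by means of products of solutions goes back to Borg \cite{Bo} and Horváth \cite{Ho05}. What is new in Step 2 is the construction of this function from the Regge poles.

The poles at the points of $-E$ correspond to the redundant poles of Ma \cite{Ma}, and rational factors in Jost functions originate with Bargmann \cite{Ba}. That zero-free factors obstruct uniqueness was observed for Jacobi operators by Kozhan \cite{Kz}. The Yamabe-type equation of Lemma~\ref{lem:cq} was used for the Calderón problem by Daudé, Kamran and Nicoleau \cite{DKN}.

\subsection{Content of the paper}

Section~\ref{sec:prelim} gathers facts on expansions at the tip and on transformation operators. In Section~\ref{sec:jost} we continue the Jost solution and prove Theorem~\ref{thm:loc}. Theorems~\ref{thm:muntz}, \ref{thm:tame} and~\ref{thm:wild} are proved in Section~\ref{sec:inverse}. Potentials are real, primes denote $x$-derivatives, and $W(u,v)=uv'-u'v$.

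\section{Preliminary results}\label{sec:prelim}

\subsection{Expansions at the tip}

We regard functions of $x$ as functions of $\rho$ whenever convenient. Let $\E$ be the space of $C^\infty$ functions of $\rho\in[0,1]$, possibly with values in a Banach space, and let $\E_0=\{u\in\E:u_0=0\}$. The norms $\|\cdot\|_N$ are submultiplicative and non-decreasing in $N$. For $0<\delta\leq1$, the dilation $u^{[\delta]}(\rho)=u(\delta\rho)$ satisfies:
\begin{equation}\label{eq:dil}
\|u^{[\delta]}-u_0\|_N\leq\delta\|u\|_N,\qquad \|u\|_N\leq\delta^{-N}\big(2\|u^{[\delta]}\|_N+\sup|u|\big).
\end{equation}
For the second inequality, estimate the remainder separately on $\rho\leq\delta$ and on $\rho\geq\delta$.

\begin{lemm}\label{lem:type}
\begin{enumerate}
\item If $u\in\E$ and $\Psi$ is an analytic map between Banach spaces defined near the range of $u$, then $\tau(\Psi\circ u)\leq\tau(u)$. This applies in particular to sums, products and inverses.
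\item Let $u\in C^\infty(\R_+)$ be bounded with all its $x$-derivatives. Suppose there are numbers $u_k$ such that, with $R_N=u-\sum_{k<N}u_ke^{-2kx}$, the quantities:
\[B_N=\sum_{k<N}|u_k|+\|e^{(2N-1)x}R_N\|_{L^2(\R_+)}\]
are finite for large $N$. Then $u\in\E$, its Taylor coefficients are the $u_k$, and for all $j\geq0$:
\[\tau(\partial_x^ju)\leq2\limsup_{N\to\infty} N^{-1}\log\log(3+B_N).\]
In particular, $\tau(\partial_x^ju)\leq2\tau(u)$ for every scalar $u\in\E$.
\end{enumerate}
\end{lemm}
\begin{proof}
1. Take $\delta=\eta/(3+\|u\|_N)$ with $\eta$ small and independent of $N$. By \eqref{eq:dil} and the power series of $\Psi$ at $u_0$, the norms $\|\Psi\circ u^{[\delta]}\|_N$ are bounded uniformly in $N$. Hence $\|\Psi\circ u\|_N\leq C\delta^{-N}$.

2. On $[x,x+1]$, the $L^2$ norm of $R_N$ is at most $B_Ne^{-(2N-1)x}$, and its $H^{2j+2}$ norm is at most $C_jN^{2j+2}(1+B_N)$. Interpolation and the Sobolev embedding give:
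\[|\partial_x^jR_N(x)|\leq C_jN^{j+1}(1+B_N)e^{-(N-\frac12)x}.\]
Since $\partial_\rho=-\frac12e^{2x}\partial_x$, any given $\rho$-derivative of $R_N$ tends to $0$ at the tip when $N$ is large. Thus $u\in\E$. Replacing $N$ by $2N+1$, we also get $\|\partial_x^ju\|_N\leq C_jN^{j+1}(1+B_{2N+1})$. The last assertion follows from $B_N\leq\|u\|_N$.
\end{proof}

\subsection{The relationship between $c$ and $q$}

For $n=2$ we simply have $q=-\lambda\rho c^2$. For $n\geq3$, put $u=c^\nu$ and $p=1+2/\nu$. The definition of $q$ becomes:
\begin{equation}\label{eq:yamabe}
u''-2\nu u'=qu+\lambda\rho u^p,\qquad\text{that is,}\qquad \Delta u=\frac q\rho\,u+\lambda u^p,
\end{equation}
where $\Delta$ is the Euclidean Laplacian and $u$ is seen as a radial function on the unit ball of $\R^n$.

\begin{lemm}\label{lem:cq}
If $c$ satisfies \eqref{SF}, then $q\in\E_0$ and $\tau(q)\leq2\tau(c)$. Conversely, let $n\geq3$ and $q\in\E_0$. For each prescribed value $c(1)>0$, exactly one $c$ satisfying \eqref{SF} has potential $q$. It satisfies $\tau(c)\leq\tau(q)$, and the map $q/\rho\mapsto c$ is continuous from $C^0$ to $C^1$ of the closed ball.
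\end{lemm}
\begin{proof}
The first statement follows from Lemma~\ref{lem:type}.

For the converse, consider the Dirichlet problem for \eqref{eq:yamabe} with boundary value $c(1)^\nu$. Zero is a subsolution and large constants are supersolutions, so monotone iteration gives a radial solution $u\geq0$. It is positive by the strong maximum principle. It is therefore smooth, and belongs to $\E$ by Whitney's theorem on even functions. If $\tilde u$ is a second positive solution, then:
\[\operatorname{div}\big(u^2\nabla(\tilde u/u)\big)=\lambda u\tilde u(\tilde u^{p-1}-u^{p-1}).\]
Multiply by $\tilde u/u-1$ and integrate. The left side becomes non-positive and the right side non-negative, so $\tilde u=u$. Continuity follows from uniqueness, the bound by a constant supersolution and elliptic estimates.

To estimate $\tau(u)$, write \eqref{eq:yamabe} as:
\[u=u_0+\mathcal K(qu+\lambda\rho u^p),\qquad \mathcal Kv(\rho)=\frac1{4\nu}\int_0^1(1-t^\nu)v(t\rho)\frac{\mathrm dt}{t}.\]
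The operator $\mathcal K$ is positive and $\mathcal K\rho^k=\rho^k/(4k(k+\nu))$. Hence $\|\mathcal Kv\|_N\leq\|v\|_N$ when $v_0=0$. Let $\delta=\eta/(3+\|q\|_N)$. For $\eta$ small and independent of $N$, the map $v\mapsto u_0+\mathcal K(q^{[\delta]}v+\lambda\delta\rho v^p)$ is a contraction of the ball $\|v-u_0\|_N\leq u_0/2$. By Gronwall's lemma its fixed point is $u^{[\delta]}$. Then \eqref{eq:dil} gives $\|u\|_N\leq C\delta^{-N}$, and so $\tau(c)\leq\tau(u)\leq\tau(q)$.
\end{proof}

\subsection{Products of regular solutions}

Let $s(x,z)$ solve \eqref{eq:schro} with $s(0,z)=0$ and $s'(0,z)=1$. It is entire in $z$, and for fixed $b$ we have the standard estimate:
\begin{equation}\label{eq:sbound}
(1+|z|)|s(b,z)|+|s'(b,z)|\leq Ce^{b|\Re z|}.
\end{equation}
Write $s_h$ for the same solution with potential $q+h$, and $\sigma(t,z)=\sinh(zt)/z$.

\begin{lemm}\label{lem:prod}
Let $q\in L^\infty(0,b)$. There is a homeomorphism $\Phi$ between two neighbourhoods of $0$ in $L^\infty((0,b);\R)$ such that $\Phi(0)=0$ and:
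\[W(s,s_h)(b,z)=\int_0^b\Phi(h)(t)\,\sigma(t,z)^2\dd t,\qquad z\in\C .\]
If $\Phi(h)$ vanishes near $b$, so does $h$. If $q$ and $\Phi(h)$ belong to $W^{l,\infty}(0,b)$, so does $h$, with a bound depending only on $b$, $l$, their norms and $\|h\|_{L^\infty}$.
\end{lemm}
\begin{proof}
By \cite[\S1.2]{Mar}, $s_h(x,z)=\sigma(x,z)+\frac12\int_{-x}^xK_h(x,t)\sigma(t,z)\dd t$. The kernel is odd in $t$, and $\mathsf K(\xi,\eta)=K_h(\xi+\eta,\xi-\eta)$ solves:
\[\mathsf K(\xi,\eta)=\frac12\int_\eta^\xi(q+h)+\int_0^\xi\!\!\int_0^\eta(q+h)(\xi_1+\eta_1)\mathsf K(\xi_1,\eta_1)\dd\eta_1\dd\xi_1 .\]
The Neumann series shows that $h\mapsto K_h$ is analytic from $L^\infty$ to $C^0$. Differentiating the equation shows that $K_h\in W^{j+1,\infty}$ on $\{|t|\leq x\leq b\}$ whenever $q+h\in W^{j,\infty}$.

From $\sigma(y)\sigma(t)=\sigma(\frac{y+t}2)^2-\sigma(\frac{y-t}2)^2$, we obtain:
\begin{gather*}
s(x,z)s_h(x,z)=\sigma(x,z)^2+\int_0^xL_h(x,t)\sigma(t,z)^2\dd t,\\
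L_h(x,t)=2(K_0+K_h)(x,2t-x)+2\int_{2t-x}^xK_0(x,y)K_h(x,2t-y)\dd y .
\end{gather*}
Since $W(s,s_h)(b)=\int_0^bhss_h$, the required identity holds with:
\begin{equation}\label{eq:Phi}
\Phi(h)(t)=h(t)+\int_t^bL_h(x,t)h(x)\dd x .
\end{equation}
This map is analytic, and its differential at $0$ is the identity plus a Volterra operator. The inverse function theorem therefore applies.

The statement on supports follows from \eqref{eq:Phi} and Gronwall's lemma. If $q,h\in W^{j,\infty}$, then $L_h\in W^{j+1,\infty}$, so the integral in \eqref{eq:Phi} belongs to $W^{j+1,\infty}$. Induction on $j$ gives the last statement.
\end{proof}

\subsection{Marchenko's theory}

We recall some results from \cite[Chapter 3]{Mar}, with the momentum written as $iz$. Let $\int_0^\infty x|q|\dd x<\infty$. The zeros $\kappa$ of $F$ in $\Re z>0$ are real, simple and finite in number, and $F$ has no zero on $i\R\setminus\{0\}$. The \emph{scattering data} are these zeros, the norming constants $\gamma_\kappa=\|\psi(\cdot,\kappa)\|_{L^2}^{-2}$, and the function $S(z)=F(-z)/F(z)$ on $i\R$. Set:
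\[\Omega_s(y)=\frac1{2\pi i}\int_{i\R}(1-S(z))e^{-zy}\dd z,\qquad\Omega(y)=\Omega_s(y)+\sum_\kappa\gamma_\kappa e^{-\kappa y}.\]
\begin{itemize}
\item[(M1)] The scattering data determine $q$. Indeed, $q=-2\frac{\mathrm d}{\mathrm dx}A(x,x)$, where the kernel $A$ in $\psi(x,z)=e^{-zx}+\int_x^\infty A(x,y)e^{-zy}\dd y$ is the unique solution of:
\begin{equation}\label{eq:march}
A(x,y)+\Omega(x+y)+\int_x^\infty A(x,t)\Omega(t+y)\dd t=0,\qquad y\geq x.
\end{equation}
\item[(M2)] \cite[Theorem 3.3.3]{Mar}. A function $S$ on $i\R$ and finitely many distinct $\kappa>0$, with constants $\gamma_\kappa>0$, are the scattering data of such a potential if and only if the following hold. First, $S$ is continuous, tends to $1$ at infinity, and $S(-z)=\overline{S(z)}=1/S(z)$. Secondly, $\Omega_s\in L^1(\R)+(L^2\cap L^\infty)(\R)$ and $\int_0^\infty y|\partial_y\Omega_s|\dd y<\infty$. Thirdly, the number of points $\kappa$ is:
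\[\frac{\arg S(+i\infty)-\arg S(0)}{2\pi}-\frac{1-S(0)}4 .\]
\end{itemize}
Let $\mathbf H_x$ be the operator on $L^2(\R_+)$ with kernel $\Omega(2x+y+t)$, and let $\mathbf A$ be the Volterra operator with kernel $A$. Equation \eqref{eq:march} amounts to the classical factorisation $(1+\mathbf A)(1+\mathbf H_0)(1+\mathbf A^*)=1$, so $1+\mathbf H_0$ is positive and invertible. The same is true of $1+\mathbf H_x$, which is unitarily equivalent to a compression of $1+\mathbf H_0$.

\begin{lemm}\label{lem:march}
\begin{enumerate}
\item If $q\in\E_0$, then $\Omega$ and all its derivatives are bounded on $(0,\infty)$.
\item If $\omega:=\Omega(2x)$ belongs to $\E_0$, then $q\in\E_0$ and $\tau(q)\leq2\tau(\omega)$. In the variable $\rho$, the map $\omega\mapsto q/\rho$ is continuous from $C^2[0,1]$ to $C^1[0,1]$.
\end{enumerate}
\end{lemm}
\begin{proof}
1. By \cite[\S3.1]{Mar}, the function $\mathsf A(\xi,\eta)=A(\xi-\eta,\xi+\eta)$, $0\leq\eta\leq\xi$, is $O(e^{-2\xi})$ and satisfies:
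\[\mathsf A(\xi,\eta)=\frac12\int_\xi^\infty q+\int_\xi^\infty\!\!\int_0^\eta q(\xi_1-\eta_1)\mathsf A(\xi_1,\eta_1)\dd\eta_1\dd\xi_1 .\]
All the derivatives of $q$ are $O(e^{-2x})$. By induction, all those of $\mathsf A$ are $O(e^{-2\xi})$, so all those of $A(0,y)$ are $O(e^{-y})$. At $x=0$, \eqref{eq:march} reads:
\[\Omega(y)=-A(0,y)-\int_y^\infty A(0,t-y)\Omega(t)\dd t.\]
Repeated differentiation proves the claim.

2. Put $\Omega_x(y)=\Omega(2x+y)=\omega(\rho e^{-y})$. Solving \eqref{eq:march} gives:
\[A(x,x)=-\omega+\big\langle(1+\mathbf H_x)^{-1}\Omega_x,\Omega_x\big\rangle .\]
The kernel of $\mathbf H_x$ is $\omega(\rho e^{-y-t})$. As $\omega$ vanishes at $\rho=0$, both $\Omega_x$ and $\mathbf H_x$ belong to $\E_0$, with values in $L^2$ and in the Hilbert-Schmidt operators respectively. Their norms $\|\cdot\|_N$ are at most $\|\omega\|_N$, and their $C^2$ norms are controlled by that of $\omega$. Since $q=-2\partial_x[A(x,x)]=4\rho\,\partial_\rho[A(x,x)]$, Lemma~\ref{lem:type} gives the result.
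\end{proof}

\section{Jost functions and Regge poles}\label{sec:jost}

\subsection{Continuation of the Jost solution}

In this subsection we only assume that $q$ has an expansion $\sum_{k\geq1}q_k\rho^k$ with $M_N:=3+\|q\|_N<\infty$ for all $N$. This covers both \eqref{CF} and \eqref{SF}. Define rational functions $a_j(z)$ and real numbers $d_k$ by:
\begin{equation}\label{eq:rec}
a_0=1,\qquad4j(j+z)a_j=\sum_{i=1}^jq_ia_{j-i},\qquad d_k=\res_{z=-k}a_k .
\end{equation}
The poles of $a_j$ are simple and lie in $\{-1,\dots,-j\}$. We set:
\[E=\{k\in\N^*:d_k\neq0\},\qquad U=\{z\in\C:\operatorname{dist}(z,-\N^*)\geq\tfrac14\}.\]

\begin{lemm}\label{lem:cont}
The Jost solution extends meromorphically to $\C$. Its poles are the points $-k$ with $k\in E$. They are simple, with residue $d_k\psi(\cdot,k)$. At all other points $\psi(\cdot,z)\not\equiv0$. With $C$ independent of $N$:
\begin{equation}\label{eq:Fbound}
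|F(z)-1|\leq\frac{CN^2M_N^N}{1+|z|},\qquad z\in U,\quad\Re z\geq\tfrac12-N .
\end{equation}
\end{lemm}
\begin{proof}
Let $\psi_N=e^{-zx}\sum_{j<N}a_j\rho^j$. By \eqref{eq:rec}:
\[-\psi_N''+(q+z^2)\psi_N=e^{-zx}\sum_{j<N}a_j\rho^j\Big(q-\sum_{i<N-j}q_i\rho^i\Big)=:e^{-(z+2N)x}e_N(x,z),\]
and $|e_N|\leq M_N\sum_{j<N}|a_j|$. The function $\psi_N+e^{-(z+2N)x}v$ solves \eqref{eq:schro} if $v$ is bounded and:
\[v(x)=\int_x^\infty\frac{\sinh z(t-x)}{z}\,e^{-(z+2N)(t-x)}\big(q(t)v(t)+e_N(t,z)\big)\dd t .\]
For $\Re z\geq\frac12-N$, the kernel is bounded by $\min(t-x,|z|^{-1})e^{-(t-x)}\leq1$. Iteration thus gives a solution with:
\[|v|\leq e^{\|q\|_{L^1}}\min(1,|z|^{-1})\sup|e_N|.\]
It is a linear combination of the $a_j(z)$ with coefficients holomorphic in $\Re z>\frac12-N$. For $\Re z>0$ we recover the Jost solution, so this provides its continuation, with at most simple poles in $-\N^*$.

Take $N>k$. The residue at $-k$ solves \eqref{eq:schro} with $z=k$ and equals $e^{-kx}(d_k+o(1))$ at infinity. It is therefore $d_k\psi(\cdot,k)$. If $d_k=0$, all the $a_j$ are regular at $-k$. Hence $\psi(x,z)\sim e^{-zx}$ at every $z\notin-E$.

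On $U$, induction gives $|a_j|\leq M_N^j/(4|z+j|)\leq M_N^j$ for $1\leq j<N$. We also have $1+|z|\leq5N|z+j|$ there. These bounds prove \eqref{eq:Fbound}.
\end{proof}

A non-trivial solution has non-zero Cauchy data. Consequently:
\begin{equation}\label{eq:mult}
\text{multiplicity of }\zeta\text{ as a Regge pole}=\operatorname{ord}_\zeta F+\mathbf 1_E(-\zeta),
\end{equation}
where the order is negative at a pole. In what follows, $d_\zeta=0$ if $\zeta\notin\N^*$, and $\gamma_\zeta=0$ if $\zeta$ is not a positive Regge pole.

\begin{lemm}\label{lem:res}
\begin{enumerate}
\item If $k\in E$, then $k$ is a Regge pole if and only if $-k$ is. If $k\in\N^*\setminus E$, at most one of $\pm k$ is a Regge pole.
\item The function $F$ has at most a simple zero at $0$. In $\Re z\geq0$, the poles of $S$ are simple and positive, and for every $\zeta>0$:
\begin{equation}\label{eq:res}
\res_\zeta S=-\gamma_\zeta-d_\zeta .
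\end{equation}
\end{enumerate}
\end{lemm}
\begin{proof}
The identity $W(\psi(\cdot,z),\psi(\cdot,-z))=2z$ holds on $i\R$, hence everywhere. It excludes a multiple zero of $F$ at $0$, and it excludes $F(k)=F(-k)=0$ when $k\notin E$. For $k\in E$, use \eqref{eq:mult} and $\res_{-k}F=d_kF(k)$.

Since $|S|=1$ on $i\R$, the poles of $S$ in $\Re z\geq0$ are positive. Near $\zeta>0$, the solution $\theta(x,z)=\psi(x,-z)+d_\zeta\psi(x,z)/(z-\zeta)$ is holomorphic in $z$, and:
\[W(\psi,\theta)=2z,\qquad S(z)=\frac{\theta(0,z)}{F(z)}-\frac{d_\zeta}{z-\zeta}.\]
This proves \eqref{eq:res} when $F(\zeta)\neq0$. If $F(\zeta)=0$, then $\psi'(0,\zeta)\theta(0,\zeta)=-2\zeta$. Integrating $W(\psi,\partial_z\psi)'=2z\psi^2$ gives $\psi'(0,\zeta)\,\partial_zF(\zeta)=2\zeta/\gamma_\zeta$. The first fraction thus has residue $-\gamma_\zeta$.
\end{proof}

\subsection{Localisation of the Regge poles under \eqref{CF}}

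Assume now that $f=e^{-x}$ for $x\geq a$. Then $q=-\lambda\rho$ there, and:
\begin{equation}\label{eq:bessel}
a_j(z)=\frac{(-\lambda/4)^j}{j!\,(z+1)\cdots(z+j)},\qquad d_k=-\frac{(\lambda/4)^k}{k!\,(k-1)!}.
\end{equation}
In particular $E=\N^*$, and the Regge poles are the zeros of the entire function $F(z)/\Gamma(z+1)$. For $x\geq a$, the Jost solution is the Bessel series $e^{-zx}\sum a_j\rho^j$, in which $|a_j|\leq\lambda^j/j!$ on $U$. Since $F=W(\psi,s)(a)$, estimate \eqref{eq:sbound} yields:
\begin{equation}\label{eq:Fexp}
|F(z)|\leq Ce^{2a\max(0,-\Re z)},\qquad z\in U .
\end{equation}

We use two classical facts about a function $H\not\equiv0$ which is holomorphic in $\Re z\geq0$ and satisfies $|H(z)|\leq Ce^{L\Re z}$ there. First, its zeros satisfy the Blaschke condition $\sum\Re z/(1+|z|^2)<\infty$. The second is the Ahlfors-Heins theorem \cite{AH}, \cite[Chapter 7]{Boas}. It provides $\mu\in\R$ such that $|H(z)|\leq Ce^{\mu\Re z}$, and such that $t^{-1}\log|H(t)|\to\mu$ as $t\to+\infty$ outside a set of finite measure for $\mathrm dt/t$.

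\begin{proof}[Proof of Theorem~\ref{thm:loc}]
Let $r_k=d_kF(k)$, so that $r_k/d_k\to1$. The function:
\[H(z)=F(-z)-\sum_{k\geq1}\frac{r_k}{k-z}\]
is entire and real on $\R$, and it tends to $1$ at infinity in $\Re z\leq0$. By \eqref{eq:Fexp} and the maximum principle, $|H(z)|\leq Ce^{2a\Re z}$ for $\Re z\geq0$.

Let $\mu$ be as above. If $\mu\leq0$, then $H\equiv1$ by Liouville's theorem. If $\mu>0$, then $|H(t)|\to\infty$ outside the exceptional set. In both cases, $\{t\geq1:|H(t)|\leq\frac12\}$ has finite measure for $\mathrm dt/t$. The integers $k$ for which $|H|\leq\frac12$ throughout $[k-\frac12,k+\frac12]$ therefore form a thin set. By the Blaschke condition, so do those for which $H^2-\frac14$ vanishes somewhere in this interval. For every other $k$, we have $|H|>\frac12$ on the whole interval.

For such $k$ and $|t-k|\leq\frac12$, we have uniformly as $k\to\infty$:
\[(k-t)F(-t)=r_k+(k-t)\big(H(t)+o(1)\big).\]
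For large $k$ the second term dominates at $t=k\pm4|d_k|$, and it has opposite signs at these two points. The left side thus vanishes at some point $-\alpha_k\neq k$ between them. Let $\mathcal A$ be the set of these large $k$, restricted to those with $4|d_k|\leq\frac18$.

The remaining Regge poles $\beta_j$ are zeros of the function $G$ of Lemma~\ref{lem:G} below, with $\mathcal B=\mathcal A$. The Blaschke condition for $G(z)$ and $G(-z)$ completes the proof.
\end{proof}

\begin{lemm}\label{lem:G}
Let $\mathcal B\subset\mathcal A$ have thin complement in $\N^*$. There is an entire function $G\not\equiv0$, real on $\R$ and with $|G(z)|\leq Ce^{L|\Re z|}$ for some $L>0$, that vanishes, with multiplicities, at all the Regge poles that remain after removing $(\alpha_k)_{k\in\mathcal B}$.
\end{lemm}
\begin{proof}
Let $Y(w)=(1+w)\sinh(\pi w)/(\pi w)$. For real $y$, the quantity $|\sin(\pi y)/(\pi y)|$ is at most $1-y^2$ if $|y|\leq1$, and at most $1/(\pi|y|)$ otherwise. Thus $|Y|\leq1$ on $i\R$, and $|Y(w)|\leq e^{\pi|\Re w|}$ by the Phragmén-Lindelöf principle. Set:
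\[G(z)=F(z)\prod_{k\in\mathcal B}\frac{z+k}{z-\alpha_k}\prod_{k\in\N^*\setminus\mathcal B}Y(z/k).\]
The first product converges and is bounded on $U$, because the numbers $|\alpha_k+k|\leq\frac18$ are summable. The second converges by thinness, and is bounded by $\exp(\pi|\Re z|\sum_{k\notin\mathcal B}1/k)$. Each $k\in\N^*$ contributes a factor vanishing at $-k$. Hence $G$ is entire, and it has the required zeros by \eqref{eq:mult}. The growth estimate holds on $U$ by \eqref{eq:Fexp}, and everywhere by the maximum principle.
\end{proof}

\section{Solving the inverse problem}\label{sec:inverse}

\subsection{The Müntz criterion}

\begin{proof}[Proof of Theorem~\ref{thm:muntz}]
By Theorem~\ref{thm:loc}, statement 1 holds exactly when $\{k\in\mathcal A:\alpha_k\in Z\}$ is not thin. It is clear that 2 implies 3.

\emph{Statement 1 implies statement 2.} Choose large $b,\tilde b$ with $\lambda e^{-2b}=\tilde\lambda e^{-2\tilde b}$, so that $q(b+y)=\tilde q(\tilde b+y)$ for $y\geq0$. Then $\psi(b+\cdot,z)$ and $\tilde\psi(\tilde b+\cdot,z)$ are proportional on $\R_+$. At $z=\alpha_k\in Z$, the solution $s$ is a multiple of $\psi$, and $\tilde s$ is a multiple of $\tilde\psi$. Hence the entire function:
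\[D(z)=s(b,z)\tilde s'(\tilde b,z)-s'(b,z)\tilde s(\tilde b,z)\]
vanishes at these points. By \eqref{eq:sbound}, $|D(z)|\leq Ce^{(b+\tilde b)|\Re z|}$. The zeros of $D(-z)$ violate the Blaschke condition, so $D\equiv0$.

It follows that $s(b,\cdot)$ and $\tilde s(\tilde b,\cdot)$ have the same zeros, and so do $s'(b,\cdot)$ and $\tilde s'(\tilde b,\cdot)$. In other words, $q$ on $[0,b]$ and $\tilde q$ on $[0,\tilde b]$ have the same Dirichlet spectrum and the same Dirichlet-Neumann spectrum. The asymptotics of the eigenvalues give $b=\tilde b$, whence $\lambda=\tilde\lambda$. Borg's two spectra theorem \cite{Bo}, \cite[\S3.4]{Mar} gives $q=\tilde q$.

If $n=2$, then $f=\tilde f$ because $q=-\lambda f^2$. If $n\geq3$, both $c^\nu$ and $\tilde c^\nu$ solve the ordinary differential equation \eqref{eq:yamabe} and equal $1$ for large $x$. They coincide by uniqueness for the Cauchy problem.

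\emph{Construction of the families when statement 1 fails.} Lemma~\ref{lem:G}, with $\mathcal B=\{k\in\mathcal A:\alpha_k\notin Z\}$, gives a function $G$ that vanishes on $Z$. Fix $b>\max(a,L+1)$. Let $\chi$ range over a small ball, centred at $0$, of any finite-dimensional space of real even functions in $C_c^\infty(-1,1)$. Put:
\[D_\chi(z)=G(z)G(-z)\int_\R\chi(t)e^{2zt}\dd t .\]
By the Paley-Wiener theorem there is a real, even, smooth function $\phi_\chi$, supported in $[-L-1,L+1]$, with:
\[2z^2D_\chi(z)=\int_0^b\phi_\chi(t)\cosh(2zt)\dd t.\]
Taking $z=0$ shows that $\int_0^b\phi_\chi=0$. Hence $D_\chi(z)=\int_0^b\phi_\chi(t)\sigma(t,z)^2\dd t$.

Let $h=\Phi^{-1}(\phi_\chi)$, as given by Lemma~\ref{lem:prod}, extended by zero beyond $b$. Then $W(s,s_h)(b)=D_\chi$. The potentials $q$ and $q+h$ have the same Jost solution on $[b,\infty)$, so the Jost function of $q+h$ is $F_h=W(\psi,s_h)(b)$. The linear relation between three vectors of $\C^2$ gives, at $x=b$:
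\[F_h\binom{s}{s'}=F\binom{s_h}{s_h'}+D_\chi\binom{\psi}{\psi'} .\]
After division by $\Gamma(z+1)$, every term is entire and the right side vanishes on $Z$, with multiplicities. As $(s,s')\neq(0,0)$, the Regge poles of $q+h$ contain $Z$.

It remains to realise $q+h$ by a warping function $f_\chi$. If $n\geq3$, solve \eqref{eq:yamabe} backwards from $x=b$, with potential $q+h$ and Cauchy data $(1,0)$. For small $\chi$, the solution $u$ exists on $[0,b]$ and is positive. Extend it by $1$ and take $f_\chi=e^{-x}u^{1/\nu}$. If $n=2$, take $f_\chi=(f^2-h/\lambda)^{1/2}$. In this case $q\in W^{2,\infty}$, so by Lemma~\ref{lem:prod} the function $h$ vanishes near $b$ and is bounded in $W^{2,\infty}$. Being continuous in $\chi$ for the $L^\infty$ norm, it is then continuous for the $C^1$ norm.

In both cases $f_\chi$ satisfies \eqref{CF} and depends continuously on $\chi$ in $C^1$. It equals $f$ for $\chi=0$, and it is smooth if $f$ is, by Lemma~\ref{lem:prod}. The map $\chi\mapsto f_\chi$ is injective because $\chi\mapsto h$ is.

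Finally, take three parameters. By the Borsuk-Ulam theorem, the map $\chi\mapsto(f_\chi(0),f_\chi'(0))$ takes the same value at two antipodal points of a small sphere. Thus statement 3 fails.
\end{proof}

\subsection{Uniqueness for tame factors}

\begin{proof}[Proof of parts 1 and 3 of Theorem~\ref{thm:tame}]
Let $c,\tilde c$ be as in part 1. Put:
\[\Theta=\tilde F/F,\qquad I=E\setminus\tilde E,\qquad J=\tilde E\setminus E.\]
By \eqref{eq:mult}, $\Theta$ has simple zeros on $-I$, simple poles on $-J$, and no other zeros or poles. It is real on $\R$ and tends to $1$ at infinity in $\Re z\geq0$. Part 1 of Lemma~\ref{lem:res}, applied to both balls, shows that the elements of $I\cup J$ are free. Write:
\[\Theta=e^{\ell}\,\frac{P_I}{P_J},\qquad P_X(z)=\prod_{k\in X}\Big(1+\frac zk\Big)e^{-z/k},\]
with $\ell$ entire.

We first show that $\ell$ is affine. We have $\tau(q)=\tau(\tilde q)=0$ by Lemma~\ref{lem:cq}. Applying \eqref{eq:Fbound} on the circles $|z|=N-\frac12$, we see that the entire functions $FP_I/\Gamma(z+1)$ and $\tilde FP_J/\Gamma(z+1)$ are bounded by $\exp(e^{o(R)})$ on $|z|\leq R$. The Nevanlinna characteristic of their quotient $e^\ell$ is therefore at most $e^{o(R)}$. By the Poisson formula and the Borel-Carathéodory inequality, $\max_{|z|\leq R}|\ell|\leq e^{o(R)}$. That is, $\ell$ has exponential type zero.

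In $\Re z\geq0$, the function $\Theta$ has a bounded logarithm, and $\log P_X=O(|z|\log|z|)$ for large $|z|$. Thus $\ell=O(|z|\log|z|)$ there. An entire function of exponential type zero with polynomial growth on a line is a polynomial, by the Phragmén-Lindelöf principle. So $\ell$ is affine, and its slope is real because $\Theta$ is real on $\R$.

If $I$ and $J$ were both infinite, we could pick one element of each above all the positive Regge poles, and (D2) would hold. So one of them is finite. Now, for some $C>0$:
\[|\Theta(iy)|^2=C\,\frac{\prod_{k\in I}(1+y^2/k^2)}{\prod_{j\in J}(1+y^2/j^2)}\longrightarrow1\qquad(y\to\infty).\]
Hence both sets are finite and $|I|=|J|$. As $\Theta(+\infty)=1$, we obtain:
\begin{equation}\label{eq:rat}
\Theta(z)=\frac{\prod_{k\in I}(z+k)}{\prod_{j\in J}(z+j)} .
\end{equation}

Let $\kappa$ be a positive Regge pole. Since (D1) fails, Lemma~\ref{lem:res} shows that $\kappa\notin E\cup\tilde E$. Then \eqref{eq:res} gives $\tilde\gamma_\kappa=\gamma_\kappa\Theta(-\kappa)/\Theta(\kappa)$. Both norming constants are positive, so $\Theta(-\kappa)>0$. This means that $\kappa$ exceeds an even number of elements of $I\cup J$. Since (D2) fails, $I=J=\emptyset$ and $\Theta=1$. The scattering data therefore coincide, and $q=\tilde q$ by (M1). Lemma~\ref{lem:cq}, or the formula $q=-\lambda\rho c^2$ when $n=2$, gives $c=\tilde c$.

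For part 3, fix $c$. Each $q_i$ is affine in $\lambda$, and $q_1$ has slope $-c(0)^2\neq0$. By \eqref{eq:rec}, $d_k$ is a polynomial in $q_1,\dots,q_k$, homogeneous of degree $k$ when $q_i$ is given weight $i$. The coefficient of $q_1^k$ is non-zero by \eqref{eq:bessel}. So $d_k$ is a polynomial of degree exactly $k$ in $\lambda$.

Moreover, $F(k)$ is an entire function of $\lambda$. It does not vanish for large negative $\lambda$, where $q\geq0$. Outside a countable set of energies we thus have $E=\N^*$ and $F(k)\neq0$ for all $k\in\N^*$. This excludes both (D1) and (D2).
\end{proof}

\subsection{Smooth balls with the same Regge poles}

Let $q\in\E_0$. We consider factors $\Theta$ of two kinds:
\begin{itemize}
\item[(a)] $\Theta$ is given by \eqref{eq:rat}, with $I,J$ as in (D2) or $I=J=\emptyset$. We then set $\epsilon=0$.
\item[(b)] $\Theta(z)=\exp\int\chi(t)e^{-zt}\dd t$, with $\epsilon>0$ and $\chi\in C_c^\infty(0,\epsilon)$ real. We then set $I=J=\emptyset$.
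\end{itemize}
Let $T(z)=\Theta(-z)/\Theta(z)$. In $\Re z\geq0$ it has simple zeros on $I$, simple poles on $J$, and no other zeros or poles. It is positive at each positive Regge pole; in case (a), this is the parity condition in (D2).

\begin{prop}\label{prop:constr}
For each positive Regge pole $\kappa$, let $\tilde\gamma_\kappa=T(\kappa)\gamma_\kappa$ if $\kappa\notin E$, and let $\tilde\gamma_\kappa>0$ be arbitrary if $\kappa\in E$. There is a potential $\tilde q\in\E_0$ with Jost function $\Theta F$ and norming constants $\tilde\gamma_\kappa$. If $\tau(q)=0$, then $\tau(\tilde q)\leq4\epsilon$.
\end{prop}
\begin{proof}
Define $\tilde\Omega_s$ and $\tilde\Omega$ from $\tilde S=TS$ and the $\tilde\gamma_\kappa$.

\emph{The derivatives of $\tilde\Omega$.} Write $T(z)-1=\int_\R\vartheta(y)e^{zy}\dd y$ on $i\R$. Then:
\[\tilde\Omega_s=\Omega_s-\vartheta+\vartheta*\Omega_s .\]
In case (b), $\vartheta$ is a Schwartz function. In case (a), it is a finite sum of decaying exponentials supported on half-lines, and the convolution of each of them with $\Omega_s$ solves an equation $\partial_yv+\zeta v=C\Omega_s$. Moreover, $\Omega_s\in L^2(\R)$ by \eqref{eq:Fbound}. In both cases it follows that $\tilde\Omega_s-\Omega_s\in L^2\cap L^\infty$. Using Lemma~\ref{lem:march}, it also follows that $\tilde\Omega$ and all its derivatives are bounded on $(0,\infty)$.

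\emph{The expansion of $\tilde\Omega$.} By Lemma~\ref{lem:res}, $S$ is regular on $J$, so the poles of $\tilde S$ in $\Re z\geq0$ are simple. For $\zeta>0$, set $\delta_\zeta=-\res_\zeta\tilde S-\tilde\gamma_\zeta$. By \eqref{eq:res} and the choice of the $\tilde\gamma_\kappa$, this vanishes unless $\zeta$ is an integer. In vertical strips, $1-\tilde S=O(1/|z|)$ at infinity. We can therefore shift the contour, and for large $N$:
\begin{equation}\label{eq:shift}
\tilde\Omega(y)=-\sum_{1\leq k<N}\delta_ke^{-ky}+\frac1{2\pi i}\int_{\Re z=N-\frac12}(1-\tilde S(z))e^{-zy}\dd z ,
\end{equation}
where the integral is a Fourier transform in the $L^2$ sense.

Choose $\sigma_0$ larger than all the elements of $J$ and such that $|F|\geq\frac12$ for $\Re z\geq\sigma_0$. By \eqref{eq:Fbound} and the form of $T$:
\[|1-\tilde S(z)|\leq\frac{N^2M_N^N\exp(Ce^{\epsilon N})}{1+|z|},\qquad-z\in U,\quad\sigma_0\leq\Re z\leq N-\tfrac12 .\]
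We bound the integral in \eqref{eq:shift} by Plancherel's formula, and the $\delta_k$ with large $k$ by Cauchy's estimate on $|z-k|=\frac14$. This shows that $\tilde\omega=\tilde\Omega(2x)$ satisfies the assumption of part 2 of Lemma~\ref{lem:type}, with:
\[B_N\leq CN^3M_N^N\exp(Ce^{\epsilon N}).\]
Hence $\tilde\omega\in\E_0$, and $\tau(\tilde\omega)\leq2\epsilon$ if $\tau(q)=0$.

\emph{The potential.} The first condition of (M2) is clear. The second follows from the above, since $\partial_y\tilde\Omega_s$ decays exponentially on $(0,\infty)$. In $\Re z\geq0$, the factor $\Theta$ has a logarithm which is real at $0$ and vanishes at infinity. So $T(0)=1$, and $\arg T$ has zero increment from $0$ to $+i\infty$. The third condition is thus inherited from $S$. Our data therefore come from a potential $\tilde q$. By Lemma~\ref{lem:march}, $\tilde q\in\E_0$ and $\tau(\tilde q)\leq2\tau(\tilde\omega)$.

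Finally, $\tilde F/(\Theta F)$ is meromorphic on $\C$, and it is even because $\tilde S=TS$. It is holomorphic in $\Re z\geq0$, except possibly for a simple pole at $0$, which evenness excludes. It is thus entire and tends to $1$ at infinity, so $\tilde F=\Theta F$.
\end{proof}

Suppose that we choose $\tilde\gamma_\kappa=T(\kappa)\gamma_\kappa$ for \emph{all} $\kappa$. Then \eqref{eq:res} gives $\tilde d_k=T(k)d_k$ for $k\notin J$. For $j\in J$ it gives $\tilde d_j=-S(j)\res_jT$, which is non-zero because $j$ is free. Thus $\tilde E=(E\setminus I)\cup J$. By \eqref{eq:mult}, \emph{$\tilde q$ and $q$ have the same Regge poles}.

\begin{proof}[Proof of part 2 of Theorem~\ref{thm:tame}]
Under (D2), make the choice just described, with a factor of kind (a). Since $\Theta\neq1$, we have $\tilde q\neq q$.

Under (D1), the integer $k$ belongs to $E$ by Lemma~\ref{lem:res}. Take $\Theta=1$ and change only $\gamma_k$, by a small non-zero amount. By \eqref{eq:res}, $\tilde d_k=d_k+\gamma_k-\tilde\gamma_k\neq0$, and the other $d_j$ are unchanged. So $\tilde E=E$ and $\tilde F=F$. The Regge poles are the same, whereas $\tilde q\neq q$.

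In both cases $\tau(\tilde q)=0$, and Lemma~\ref{lem:cq} provides the tame factor $\tilde c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wild}]
Take $\epsilon=\varepsilon/4$, and let $\chi$ range over a small ball, centred at $0$, of a finite-dimensional space of real functions in $C_c^\infty(0,\epsilon)$. The factors of kind (b), with $\tilde\gamma_\kappa=T(\kappa)\gamma_\kappa$, give potentials $q_\chi\in\E_0$ with the same Regge poles as $q$. They are pairwise distinct because their Jost functions are, and $\chi=0$ gives $q$. If $c$ is tame, then $\tau(q_\chi)\leq\varepsilon$.

For a fixed large $N\geq3$, formula \eqref{eq:shift} gives:
\[\tilde\omega-\omega=\sum_{1\leq k<N}d_k(1-T(k))\rho^k+\frac1{2\pi i}\int_{\Re z=N-\frac12}S(z)(1-T(z))\rho^z\dd z .\]
On this line $S$ is bounded, and $1-T$ is a Schwartz function depending continuously on $\chi$. Hence $\tilde\omega\in C^2[0,1]$ depends continuously on $\chi$. By Lemma~\ref{lem:march}, so does $q_\chi/\rho\in C^1[0,1]$.

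If $n\geq3$, let $c_\chi$ be the factor with potential $q_\chi$ and $c_\chi(1)=c(1)$. If $n=2$, then $q_\chi/\rho<0$ on $[0,1]$ for small $\chi$, and we set $c_\chi=(-q_\chi/(\lambda\rho))^{1/2}$. By Lemmas~\ref{lem:type} and~\ref{lem:cq}, $c_\chi$ satisfies \eqref{SF} and $\tau(c_\chi)\leq\tau(q_\chi)$. Its value and its derivative at $r=1$ are continuous in $\chi$, so the last assertion follows from the Borsuk-Ulam theorem.
\end{proof}

\end{document}
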